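\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\DeclareMathOperator{\spn}{sp}

\title{Series-Parallel Graphs Require Polynomially Super-Linear Area,\\ and the Price of Straight Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frati [{\em DMTCS}, 2010] proved that some $n$-vertex series-parallel graphs require $\Omega(n2^{\sqrt{\log n}})$ area in every planar grid drawing. This leaves open whether series-parallel graphs, like trees and outerplanar graphs, have planar straight-line grid drawings in $n^{1+o(1)}$ area. We show that they do not: some of them require $\Omega(n^{15/14})$ area, although $O(n\log n)$ area suffices for the same graphs if edges may bend. We also determine, up to a logarithmic factor, how much area bends can save for a planar graph. There are planar $3$-trees that have poly-line drawings in $O(n\log n)$ area and require $\Omega(n^2)$ area with straight edges. For every $\varepsilon>0$, there are others that have poly-line drawings in $O(n)$ area and require $\Omega(n^{2-\varepsilon})$ area with straight edges. All the lower bounds hold for every choice of the embedding.
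\end{abstract}

\section{Introduction}

How large a grid is needed to draw a planar graph with straight edges is one of the oldest questions in Graph Drawing. For the whole class of $n$-vertex planar graphs, the worst-case area is $\Theta(n^2)$. The upper bound is due to de Fraysseix, Pach, and Pollack~\cite{FPP} and to Schnyder~\cite{Schnyder}, and the lower bound, which comes from nested cycles, goes back to Valiant~\cite{Valiant}. Much of the later work concerns three classes, each contained in the next, in which deeply nested cycles can be avoided: trees, outerplanar graphs, and series-parallel graphs. For the first two, almost-linear area suffices. See Chan~\cite{Chan} for trees. For outerplanar graphs, the $O(n^{1.48})$ bound of Di Battista and Frati~\cite{DF} was lowered to $n^{1+o(1)}$ by Frati, Patrignani, and Roselli~\cite{FPR}. Recently, Bekos, Da Lozzo, Frati, Liotta, and Symvonis~\cite{BDFLS} achieved $O(n^{1.5})$ area for outerplanar drawings with convex internal faces, and pointed to super-linear lower bounds, with or without convexity, as an important goal.

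This paper is about lower bounds for the third class. Biedl, Chan, and L\'opez-Ortiz~\cite{BCL} proved a trade-off between the area and the aspect ratio of drawings of $K_{2,n}$. Frati~\cite{Frati} showed that every grid drawing of $K_{2,n}$ has a side of length $\Omega(n)$, and used this to prove that some series-parallel graphs require $\Omega(n2^{\sqrt{\log n}})$ area. The gap between this bound and $O(n^2)$ is recorded in the survey~\cite{Survey}, and to our knowledge the lower bound has not been improved since 2010. As $2^{\sqrt{\log n}}\in n^{o(1)}$, it does not tell whether almost-linear area suffices for series-parallel graphs too.

The lower bounds of Valiant and of Frati also hold for {\em poly-line drawings}, in which edges may bend. This raises a second question: how much area can be lost by insisting on straight edges? For the height alone, the loss is well understood in an important case. Biedl~\cite{BiedlT,BiedlS} showed that a poly-line drawing with $y$-monotone edges can be straightened without changing its height. She also showed that a straight-line drawing of exactly minimum height may need exponential width~\cite{BiedlS}. This does not bound the minimum area from below, since additional rows might make the width small. Indeed, she asked whether polynomial width can always be achieved if the height is allowed to grow by a constant factor~\cite{BiedlT}.

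\medskip\noindent\textbf{Our contributions.} We construct $n$-vertex series-parallel graphs that require $\Omega(n^{15/14})$ area in every planar straight-line grid drawing (Theorem~\ref{th:sp}). Hence the almost-linear bounds for trees and outerplanar graphs do not extend to series-parallel graphs. Our graphs have poly-line drawings in $O(n\log n)$ area, so the proof has to use the straightness of the edges. It does so through a potential that combines the area of a triangle with a measure of its vertical extent.

We then turn to the second question. Every drawing has area at least $n$, so bends can reduce the area of a planar graph by a factor of at most $O(n)$. We show that they can reduce it by a factor of $\Omega(n/\log n)$: there are planar $3$-trees with poly-line area $O(n\log n)$ and straight-line area $\Omega(n^2)$ (Theorem~\ref{th:quadratic}). If the poly-line area has to be $O(n)$, the straight-line area can still be $\Omega(n^{2-\varepsilon})$ (Theorem~\ref{th:linear}). We are not aware of an earlier polynomial separation between the two drawing styles. Our construction also answers Biedl's question in the negative: a graph that can be drawn on $O(\log^2 n)$ rows may need $\Omega(n/\log^2 n)$ rows if the width has to be polynomial (Corollary~\ref{co:height}).

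Section~\ref{se:pre} collects definitions and tools. Section~\ref{se:sp} deals with series-parallel graphs, and Section~\ref{se:bends} with the separation between straight-line and poly-line drawings. Section~\ref{se:con} lists open problems.

\section{Preliminaries}\label{se:pre}

All graphs are simple and {\em all drawings are planar}. Logarithms are binary, except for $\ln$, and $n$ is assumed to be sufficiently large.

Edges are segments in a \emph{straight-line drawing} and polygonal chains in a \emph{poly-line drawing}. A drawing is a \emph{grid drawing} if its vertices and bends have integer coordinates. Its \emph{width} $W$ and \emph{height} $H$ are the numbers of vertical and of horizontal grid lines that meet its bounding box, and its \emph{area} is $WH$. Horizontal grid lines are also called \emph{rows}.

A \emph{$2$-tree} is obtained from an edge by repeatedly adding a vertex adjacent to both end-vertices of an existing edge. The $2$-trees are the maximal series-parallel graphs. A \emph{planar $3$-tree} is obtained from a plane $3$-cycle by repeatedly \emph{stacking} a vertex in an internal face, that is, by adding a vertex inside the face and joining it to the three vertices of the face.

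We write $y(p)$ for the $y$-coordinate of a point $p$, we write $uvw$ for the closed triangle with corners $u,v,w$, and $|T|$ for the Euclidean area of a triangle $T$. The \emph{span} $\spn(T)$ is the difference between the largest and the smallest $y$-coordinate in $T$. A \emph{triangle of a straight-line drawing} is one bounded by a $3$-cycle. Every triangle $T$ of a straight-line grid drawing satisfies
\[
1/2\le |T|\le WH \qquad\text{and}\qquad 1\le \spn(T)<H.
\]

Let $(u,v)$ be an edge in a straight-line drawing. A sequence $w_0,\dots,w_g$ of common neighbors of $u$ and $v$ is a \emph{nest} on $(u,v)$ if $w_{i-1}$ lies in the interior of $uvw_i$, for $i=1,\dots,g$. If two common neighbors lie on the same side of the line through $u$ and $v$, then one lies in the interior of the triangle of the other, as otherwise two edges would intersect. This gives the following.

\begin{property}\label{pr:nest}
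Any set of common neighbors of $u$ and $v$ that lie on the same side of the line through $u$ and $v$ can be ordered so as to form a nest on $(u,v)$.
\end{property}

The next property holds because $|uvq|$ is proportional to the distance of $q$ from the line through $u$ and $v$.

\begin{property}\label{pr:cap}
Let $T=uvz$ and $0<\delta<1$. The points $q\in T$ with $|uvq|\ge(1-\delta)|T|$ form a copy of $T$ scaled by $\delta$ about $z$. Hence their $y$-coordinates differ by at most $\delta\cdot\spn(T)$.
\end{property}

Apart from standard facts on planar graphs, our proofs rely on one earlier result.

\begin{theorem}[Frati~\cite{Frati}]\label{th:frati}
There is a constant $c>0$ such that, for every $N\geq 1$, every straight-line grid drawing of $K_{2,N}$ has width or height at least $cN$.
\end{theorem}

The letter $c$ always denotes this constant. Our poly-line drawings come from the following lemma, which is a form of the transformations in~\cite{BiedlT}. We include its short proof.

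\begin{lemma}\label{le:bends}
Suppose that an $n$-vertex graph has a straight-line drawing whose vertices lie on $h$ consecutive rows, with arbitrary real $x$-coordinates. Then it has a straight-line grid drawing of height at most $h$ and a poly-line grid drawing of area at most $4nh$.
\end{lemma}

\begin{proof}
For the first statement, perturb the $x$-coordinates so that they become rational, and multiply them by a common denominator. For the second, subdivide every edge wherever it crosses a row. As there are fewer than $3n$ edges, each row contains at most $4n$ vertices and subdivision points. Move the $i$-th of these points from the left to the $x$-coordinate $i$. Every piece of an edge joins two consecutive points of a row or two points on consecutive rows. Whether two such pieces intersect depends only on the order of the points along the rows, which has not changed.
\end{proof}

\section{Series-Parallel Graphs}\label{se:sp}

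This section is devoted to the following lower bound.

\begin{theorem}\label{th:sp}
There exists an $n$-vertex $2$-tree that requires $\Omega(n^{15/14})$ area in every straight-line grid drawing and that admits a poly-line grid drawing in $O(n\log n)$ area.
\end{theorem}

Two features of the proof come from earlier work. As in~\cite{Frati}, we combine a recursively defined $2$-tree with a large copy of $K_{2,N}$. The recursive $2$-tree is, with a different branching factor, the one used by Bla\v{z}ej, Fiala, and Liotta~\cite{BFL} to show that $2$-trees have unbounded edge-length ratio. They too descend through nested triangles, reducing first the area and then, by additive steps, the perimeter. We need a multiplicative gain at every step. Roughly, a thin gap between two nested triangles contains a triangle with half the vertical extent, while a long run of thick gaps makes the area decrease geometrically. The following lemma balances these two effects.

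\begin{lemma}\label{le:sequence}
Let $b\ge1$ be an integer, let $0<a_0<a_1<\dots<a_{6b}$, and let $\delta_j=1-a_{j-1}/a_j$. Then there is an index $1\le j\le 6b$ such that
\[
\delta_j\,a_j\cdot\max\{1,6\delta_j\}^{\,b-1}\le a_{6b}/6 .
\]
\end{lemma}

\begin{proof}
By scaling, assume that $a_{6b}=1$. Any index with $\delta_j\le 1/6$ satisfies the inequality, so assume that $\delta_j>1/6$ for every $j$. Let $x_j=a_j^{1/b}$. By Bernoulli's inequality, $x_{j-1}/x_j=(1-\delta_j)^{1/b}\le 1-\delta_j/b$, that is, $\delta_jx_j\le b(x_j-x_{j-1})$. Summing over $j$ gives $\sum_{j=1}^{6b}\delta_jx_j\le b$. Hence $6\delta_jx_j\le 1$ for some $j$. Raising to the power $b$ gives $(6\delta_j)^b a_j\le1$, which is the required inequality.
\end{proof}

From now on, let $b=85$ and $f=24b+1=2041$. For $d\ge1$, we define a $2$-tree $G_d$ in which every edge has a \emph{rank}. We start with a \emph{root edge} of rank $d$. For $r=d,d-1,\dots,1$, and for each edge $(u,v)$ of rank $r$, we add $f$ new vertices, the \emph{children} of $(u,v)$, and we join each of them to $u$ and to $v$ by edges of rank $r-1$. Since $2f=4082<2^{12}$, the number of vertices of $G_d$ is
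\[
2+f\sum_{i=0}^{d-1}(2f)^i\le (2f)^d<2^{12d}.
\]

Let $T=uvz$ be a triangle with a designated side $(u,v)$, its \emph{base}. The \emph{reach} of $T$ is
\[
\rho(T)=\max_{q\in T}\ \min\{|y(q)-y(u)|,\ |y(q)-y(v)|\},
\]
and the \emph{potential} of $T$ is $\Phi(T)=|T|\cdot\rho(T)^{b-1}$. In this section, the base of a triangle always joins the first two corners in its name. The reach has the following properties.
\begin{enumerate}[label=\textbf{R.\arabic*},ref=R.\arabic*]
\item\label{R1} If $uvw\subseteq uvz$, then $\rho(uvw)\le\rho(uvz)$.
\item\label{R2} $\rho(T)\le\spn(T)\le 3\rho(T)$.
\item\label{R3} If the corners of $T$ are grid points, then $\rho(T)\ge 1/2$.
\end{enumerate}
Property~\ref{R1} and the first inequality in~\ref{R2} are immediate. For the others, let $s=|y(u)-y(v)|$. The midpoint of the base shows that $s\le2\rho(T)$. The corner $z$ is at distance at most $\rho(T)$ from the horizontal strip spanned by the base, so $\spn(T)\le s+\rho(T)\le3\rho(T)$. Finally, on the grid, either $s\ge1$, or $s=0$ and $\rho(T)=\spn(T)\ge1$.

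The next lemma is the geometric core of the proof; see Fig.~\ref{fig:gap}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=.9]
\coordinate (u) at (0,4); \coordinate (v) at (0,0);
\coordinate (wp) at (8,2); \coordinate (wm) at (4,2);
\coordinate (w) at (6,2.1); \coordinate (p) at (5.333,1.333);
\coordinate (x) at (3.2,2.6);
\fill[blue!10] (u)--(wp)--(p)--cycle;
\fill[blue!35] (u)--(w)--(x)--cycle;
\draw (u)--(v)--(wp)--cycle;
\draw (u)--(wm)--(v); \draw (u)--(w)--(v); \draw (u)--(x)--(w);
\draw[dotted] (wm)--(p); \draw[dashed] (4,1)--(4,3);
\foreach \a in {u,v,wp,wm,w,x} \fill (\a) circle (1.7pt);
\node[left] at (u) {$u$}; \node[left] at (v) {$v$};
\node[right] at (wp) {$w^+$}; \node at (3.3,2.03) {$w^-$};
\node[right] at (w) {$w$}; \node[below] at (p) {$p$};
\node at (3.15,2.8) {\small $x$};
\end{tikzpicture}
\caption{The setting of Lemma~\ref{le:gap}. The triangle $U$ is shaded, and $X$ is darker. The points $w$, $w^+$, and $p$ lie in the scaled copy of $T^+$ cut off by the dashed segment.}
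\label{fig:gap}
\end{figure}

\begin{lemma}\label{le:gap}
In a straight-line drawing, let $w^-,w,w^+$ be a nest on $(u,v)$ with $|y(w)-y(u)|\le|y(w)-y(v)|$. Let $T^-=uvw^-$, $T^+=uvw^+$, and $\delta=1-|T^-|/|T^+|$. Let $x\notin\{v,w^-,w^+\}$ be a common neighbor of $u$ and $w$, and let $X=uwx$. Then
\[
|X|\le\delta\,|T^+| \qquad\text{and}\qquad \rho(X)\le \max\{1,6\delta\}\cdot\rho(T^+)/2 .
\]
\end{lemma}

\begin{proof}
The line through $u$ and $w^-$ meets the edge $(v,w^+)$ in a point $p$. It splits $T^+$ into the triangle $uvp$, which contains $T^-$, and the triangle $U=uw^+p$.

We first show that $X\subseteq U$. The vertex $w$ is in the interior of $T^+$ and outside $T^-$. So is $x$, since the edge $(w,x)$ meets the boundary of neither triangle. Suppose that a vertex $q\in\{w,x\}$ is not in $U$. Then $q$ is in the interior of $uvp$, so the edge $(u,q)$ leaves $u$ through the interior of $T^-$. As $q\notin T^-$, this edge crosses $(v,w^-)$, a contradiction. Hence $u,w,x\in U$, and $X\subseteq U$ by convexity. In particular, $|X|\le|T^+|-|T^-|=\delta|T^+|$.

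We now bound the reach. Let $\rho=\rho(T^+)$. Each of $w$, $w^+$, and $p$ is farther than $w^-$ from the line through $u$ and $v$. By Properties~\ref{pr:cap} and~\ref{R2}, both $y(w^+)$ and $y(p)$ differ from $y(w)$ by at most $3\delta\rho$. Every point $q\in X$ is a convex combination of $u$, $w^+$, and $p$. Therefore, either $|y(q)-y(w)|\le3\delta\rho$, or $y(q)$ lies between $y(u)$ and $y(w)$. In the latter case, $y(q)$ is within $|y(w)-y(u)|/2$ of one of these two values. Since $w\in T^+$ and $|y(w)-y(u)|\le|y(w)-y(v)|$, the definition of $\rho$ gives $|y(w)-y(u)|\le\rho$. Thus $\rho(X)\le\max\{\rho/2,3\delta\rho\}$.
\end{proof}

From one rank to the next, the number of edges grows by a factor smaller than $2^{12}$. We show that the potential grows much faster.

\begin{lemma}\label{le:potential}
In every straight-line grid drawing of $G_d$, every edge $(u,v)$ of rank $r\ge1$ has a child $z$ such that $\Phi(uvz)\ge 2^{(b+1)(r-1)-b}$.
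\end{lemma}

\begin{proof}
We use induction on $r$. If $r=1$, any child $z$ works, since $|uvz|\ge1/2$ and $\rho(uvz)\ge1/2$, by Property~\ref{R3}.

Let $r\ge2$. At least $12b+1$ of the $24b+1$ children of $(u,v)$ lie on the same side of the line through $u$ and $v$. By Property~\ref{pr:nest}, there is a nest $w_0,\dots,w_{12b}$ of children. Let $T_j=uvw_{2j}$ and $a_j=|T_j|$, for $j=0,\dots,6b$, and let $T=T_{6b}$. Let $j$ and $\delta_j$ be as in Lemma~\ref{le:sequence}, and let $w=w_{2j-1}$. By symmetry, assume that $|y(w)-y(u)|\le|y(w)-y(v)|$.

The edge $(u,w)$ has rank $r-1$. By induction, it has a child $x$ such that $X=uwx$ satisfies $\Phi(X)\ge2^{(b+1)(r-2)-b}$. We apply Lemma~\ref{le:gap} to the nest $w_{2j-2},w,w_{2j}$, and use that $\rho(T_j)\le\rho(T)$, by Property~\ref{R1}. By the choice of $j$, we obtain
\[
\Phi(X)\ \le\ \delta_ja_j\cdot\max\{1,6\delta_j\}^{\,b-1}\left(\frac{\rho(T)}{2}\right)^{b-1}
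\le\ \frac{|T|}{6}\left(\frac{\rho(T)}{2}\right)^{b-1}\le\ \frac{\Phi(T)}{2^{b+1}} .
\]
Hence $z=w_{12b}$ is the required child.
\end{proof}

For the poly-line drawing, we show that $G_d$ fits on few rows. This part is close to Biedl's $O(n\log n)$ area bound for poly-line drawings of series-parallel graphs of bounded fan-out~\cite{BiedlD}.

\begin{lemma}\label{le:rows}
The graph $G_d$ has a straight-line drawing in which the root edge joins $(0,df+1)$ and $(0,-df-1)$, and every other vertex has a positive $x$-coordinate and an integer $y$-coordinate between $-df$ and $df$.
\end{lemma}

\begin{proof}
For an integer $t\ge1$, call a triangle \emph{$t$-tall} if the $y$-coordinates of its corners have absolute value at least $t$ and do not all have the same sign. The interior of such a triangle meets both rows $y=\pm(t-1)$. We prove by induction on $r$ that, if an edge $(u,v)$ of rank $r$ is drawn as a side of an $(rf+1)$-tall triangle $uvw_0$, then all the vertices that descend from $(u,v)$ can be placed on rows, in the interior of this triangle, without crossings. Here $w_0$ is just a point. The lemma follows by taking the root edge and $w_0=(1,df+1)$.

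For $r=0$ there is nothing to place. For $r\ge1$ and $i=1,\dots,f$, place the $i$-th child $w_i$ in the interior of $uvw_{i-1}$ so that $|y(w_i)|=rf+1-i$. If $y(u)$ and $y(v)$ have the same sign, give $y(w_i)$ the opposite one. Otherwise, give it the sign opposite to that of $y(w_{i-1})$. In both cases, the triangles $uvw_i$, $uw_iw_{i-1}$, and $vw_iw_{i-1}$ are $(rf+1-i)$-tall. In particular, the next child can be placed. The $2f$ triangles $uw_iw_{i-1}$ and $vw_iw_{i-1}$ are $((r-1)f+1)$-tall, and their interiors are disjoint from each other and from the edges drawn so far. We apply induction to $(u,w_i)$ in $uw_iw_{i-1}$ and to $(v,w_i)$ in $vw_iw_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sp}]
Let $d$ be the largest integer with $2^{12d}\le n/2$. Add to $G_d$ vertices adjacent to both end-vertices of the root edge, until there are $n$ vertices. The result is a $2$-tree $G$ that contains $K_{2,N}$ with $N\ge n/2$. We extend the drawing of Lemma~\ref{le:rows} by placing the added vertices at $(-1,0),(-2,0),\dots$ This drawing uses $2df+3\in O(\log n)$ rows, so Lemma~\ref{le:bends} provides a poly-line grid drawing in $O(n\log n)$ area.

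Consider now any straight-line grid drawing of $G$. After possibly exchanging the axes, we have $W\ge H$, and thus $W\ge cn/2$, by Theorem~\ref{th:frati}. Every triangle of the drawing has potential at most $WH\cdot H^{84}$. Hence Lemma~\ref{le:potential}, applied to the root edge, gives $WH^{85}\ge2^{86(d-1)-85}$. Since $2^{12d}>n/2^{13}$, this is in $\Omega(n^{86/12})$. Therefore
\[
(WH)^{85}=W^{84}\cdot WH^{85}\in\Omega\big(n^{84+86/12}\big).
\]
It follows that $WH\in\Omega(n^{547/510})$, and $547/510>15/14$.
\end{proof}

\section{Straight-Line versus Poly-Line Drawings}\label{se:bends}

Theorem~\ref{th:sp} separates the two drawing styles by a small power of $n$. We now obtain almost the largest possible separation, first with quadratic straight-line area (Section~\ref{sse:quadratic}) and then with linear poly-line area (Section~\ref{sse:linear}). We use planar $3$-trees because in them, unlike in $2$-trees, the order of a nest is dictated by the graph. We can thus surround a chosen triangle by many others at an additive cost in the number of vertices. The next lemma shows what this achieves. Observations of this kind on drawings of $K_{2,N}$ also underlie the height bound in~\cite{Frati}.

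\begin{lemma}\label{le:guard}
Let $w_0,\dots,w_g$ be a nest on $(u,v)$ in a straight-line grid drawing. If $\spn(uvw_g)<g$, then $y(w_0)$ lies strictly between $y(u)$ and $y(v)$.
\end{lemma}

\begin{proof}
Otherwise, we may assume by symmetry that $y(w_0)\ge\max\{y(u),y(v)\}$. An interior point of a triangle is strictly lower than some corner, so $y(w_1)>y(w_0)$. Repeating the argument gives $y(w_0)<y(w_1)<\dots<y(w_g)$. These are integers, hence $\spn(uvw_g)\ge g$.
\end{proof}

A \emph{gadget} is a planar $3$-tree, together with the sequence of stackings that produces it and with a designated edge of its outer triangle, called its \emph{base}. A straight-line drawing of a gadget is \emph{embedding-preserving} if every internal vertex lies in the interior of the triangle in which it was stacked. We use two operations on an internal face $(u,v,z)$.
\begin{itemize}
\item To \emph{stack a nest of size $g$ on $(u,v)$}, we set $w_g=z$ and, for $i=g-1,\dots,0$, we stack a new vertex $w_i$ in the face $(u,v,w_{i+1})$. The face $(u,v,w_0)$ is the \emph{core}. In an embedding-preserving drawing, $w_0,\dots,w_g$ is a nest on $(u,v)$.
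\item To \emph{insert a gadget on $(u,v)$}, we identify its outer triangle with the boundary of the face, so that its base becomes $(u,v)$.
\end{itemize}

For an integer $t\ge1$, a drawn edge is \emph{$t$-long} if one end-vertex has $y\ge t$ and the other has $y\le-t$. A gadget is \emph{$t$-drawable} if every drawing of its outer triangle in which the base is $t$-long extends to an embedding-preserving straight-line drawing whose internal vertices lie on rows. Since a stacked vertex can be placed at any interior point of its triangle, we have the following.

\begin{property}\label{pr:place}
The new vertices of a nest stacked on a $t$-long edge can be placed on any prescribed rows with $|y|\le t-1$.
\end{property}

The next lemma allows us to consider embedding-preserving drawings only.

\begin{lemma}\label{le:frame}
For every $t$-drawable gadget $Q$ with at most $n/4$ vertices, there is an $n$-vertex planar $3$-tree $Q^*$ such that:
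\begin{enumerate}[label=\textbf{F.\arabic*},ref=F.\arabic*]
\item\label{F1} $Q^*$ has a straight-line grid drawing of height at most $2t+2$ and a poly-line grid drawing in $O(tn)$ area; and
\item\label{F2} every straight-line grid drawing of $Q^*$ contains an embedding-preserving drawing of $Q$ and satisfies $\max\{W,H\}\ge cn/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stack a vertex $v$ in a triangle $(u,z,z')$. Insert a copy of $Q$ on $(u,v)$ in the face $(u,v,z)$. In the face $(u,v,z')$, stack a nest of size $N$ on $(u,v)$, and insert a second copy of $Q$ on $(u,v)$ in its core. Choose $N$ so that the resulting graph $Q^*$ has $n$ vertices; then $N\ge n/2$.

Place $u$, $v$, $z$, and $z'$ at $(0,t)$, $(0,-t)$, $(-1,-t-1)$, and $(1,-t-1)$, respectively. The edge $(u,v)$ is $t$-long, so the nest and both copies of $Q$ can be drawn with their vertices on rows. Lemma~\ref{le:bends} gives Property~\ref{F1}.

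The graph $Q^*$ is $3$-connected, so its faces are bounded by the same $3$-cycles in every drawing. The outer face of a drawing is among the faces that form the interior of a copy of $Q$ for at most one of the two copies. For the other copy, all these faces are bounded, and hence its drawing is embedding-preserving. Finally, $Q^*$ contains $K_{2,N}$, so Theorem~\ref{th:frati} gives $\max\{W,H\}\ge cn/2$.
\end{proof}

\subsection{Graphs with Quadratic Straight-Line Area}\label{sse:quadratic}

The straight-line lower bound in the next theorem is optimal, by~\cite{FPP,Schnyder}.

\begin{theorem}\label{th:quadratic}
There exists an $n$-vertex planar $3$-tree that admits a poly-line grid drawing in $O(n\log n)$ area and requires $\Omega(n^2)$ area in every straight-line grid drawing.
\end{theorem}

For positive integers $g_1,\dots,g_m$, the \emph{spiral} $Q(g_1,\dots,g_m)$ is the following gadget. Its outer triangle is $T_0=(p_0,p_1,p_2)$, with base $(p_1,p_2)$. For $i=1,\dots,m$, we stack a nest of size $g_i$ on $(p_i,p_{i+1})$ in the face $T_{i-1}=(p_{i-1},p_i,p_{i+1})$, and we denote its core by $T_i=(p_i,p_{i+1},p_{i+2})$. The spiral has $3+\sum_i g_i$ vertices.

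The spiral is $(m+1)$-drawable. Indeed, suppose that $(p_i,p_{i+1})$ is $(m+2-i)$-long, as is the case for $i=1$. By Property~\ref{pr:place}, we can place the $i$-th nest on the row with $|y|=m+1-i$ whose sign is opposite to that of $y(p_{i+1})$. Then $(p_{i+1},p_{i+2})$ is $(m+1-i)$-long.

In a drawing of small height, the nests force the vertical order of the vertices $p_i$, as the edge directions do in an upward drawing. The next lemma is accordingly a variant of the exponential lower bounds for upward drawings by Di Battista, Tamassia, and Tollis~\cite{DTT} and by Bertolazzi et al.~\cite{BCDTT}.

\begin{lemma}\label{le:spiral}
Consider an embedding-preserving straight-line grid drawing of $Q(g_1,\dots,g_m)$, and let $0\le j\le m$. If $\spn(T_{i-1})<g_i$ for $i=1,\dots,j$, then $|T_0|\ge4^{j-2}|T_j|$.
\end{lemma}

\begin{proof}
Since $T_0\supseteq T_1\supseteq\dots\supseteq T_m$, we may assume that $j\ge3$. Let $s_i=|y(p_{i+1})-y(p_i)|$. By Lemma~\ref{le:guard}, for $i=1,\dots,j$, the value $y(p_{i+2})$ lies strictly between $y(p_i)$ and $y(p_{i+1})$. Hence $\theta_i=s_{i+1}/s_i$ satisfies $0<\theta_i<1$.

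Let $1\le i\le j-1$. Write $p_{i+3}$ as a convex combination of $p_i$, $p_{i+1}$, and $p_{i+2}$. The coefficient of $p_i$ is $\mu_i=|T_{i+1}|/|T_i|$. Since $p_i$ and $p_{i+2}$ lie on the same side of the row of $p_{i+1}$, we have $|y(p_{i+3})-y(p_{i+1})|\ge\mu_is_i$. The left-hand side equals $s_{i+1}-s_{i+2}$, because $y(p_{i+3})$ lies between $y(p_{i+1})$ and $y(p_{i+2})$. Thus $\mu_i\le(s_{i+1}-s_{i+2})/s_i=\theta_i(1-\theta_{i+1})$, and
\[
\frac{|T_j|}{|T_0|}\le\frac{|T_j|}{|T_1|}=\prod_{i=1}^{j-1}\mu_i\le\theta_1(1-\theta_j)\prod_{i=2}^{j-1}\theta_i(1-\theta_i)\le4^{-(j-2)}.\qedhere
\]
\end{proof}

We also need a version of Theorem~\ref{th:frati} for triangles.

\begin{lemma}\label{le:shear}
Let $T$ be a triangle whose corners are grid points and that contains a straight-line grid drawing of $K_{2,N}$. If $\spn(T)\le cN/4$, then $|T|\ge cN\cdot\spn(T)/4$.
\end{lemma}

\begin{proof}
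Let $h=\spn(T)$, and let $e$ be a side of $T$ that joins a lowest corner to a highest corner. For an integer $a$, the map $(x,y)\mapsto(x-ay,y)$ preserves the grid, planarity, areas, and spans. By applying such a map, we may assume that the $x$-coordinates of the end-points of $e$ differ by at most $h$. The third corner is at horizontal distance $2|T|/h$ from the point of $e$ with the same $y$-coordinate. Hence the drawing of $K_{2,N}$ has width and height at most $2|T|/h+h+1$. By Theorem~\ref{th:frati}, this quantity is at least $cN$. Since $h+1\le2h\le cN/2$, we get $2|T|/h\ge cN/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quadratic}]
Let $N=2^m$ be the largest power of two with $16N\le n$. Let $Q=Q(g_1,\dots,g_{m+1})$, where $g_i=N/2^{i-1}$ for $i=1,\dots,m$, and $g_{m+1}=N$. This gadget is $(m+2)$-drawable and has $3N+1\le n/4$ vertices. By Property~\ref{F1}, the graph $Q^*$ of Lemma~\ref{le:frame} has a poly-line grid drawing in $O(n\log n)$ area.

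Consider a straight-line grid drawing of $Q^*$, where we may assume that $W\ge H$. If $H\ge cN/4$, then $WH\ge c^2N^2/16$ and we are done. Otherwise, consider the embedding-preserving drawing of $Q$ provided by Property~\ref{F2}. Let $j\geq 0$ be the smallest index such that $\spn(T_j)\ge N/2^j$. We have $j\le m$, since $\spn(T_m)\ge1$. By the minimality of $j$, we have $\spn(T_{i-1})<g_i$ for $i=1,\dots,j$, so Lemma~\ref{le:spiral} applies. Moreover, $T_j$ contains the last nest, and thus a drawing of $K_{2,N}$, and $\spn(T_j)<H<cN/4$. So Lemma~\ref{le:shear} applies as well. Together, they give
\[
WH\ \ge\ |T_0|\ \ge\ 4^{j-2}\,|T_j|\ \ge\ 4^{j-2}\cdot\frac{cN}{4}\cdot\frac{N}{2^j}\ \ge\ \frac{cN^2}{64}.
\]
The theorem follows, since $N>n/32$.
\end{proof}

Biedl's question~\cite{BiedlT} is whether a flat visibility representation can be turned into a straight-line drawing of polynomial width and of asymptotically the same height. She proves that a graph has such a representation of height $h$ if and only if it has a straight-line drawing of height $h$. Hence the following corollary gives a negative answer.

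\begin{corollary}\label{co:height}
There exists an $n$-vertex planar $3$-tree that admits a straight-line grid drawing of height $O(\log^2n)$, and whose straight-line grid drawings of height at most $n/(9\log^2n)$ all have width $n^{\Omega(\log n)}$.
\end{corollary}

\begin{proof}
Let $m=\lceil\log^2n\rceil$ and $g=\lfloor n/(8m)\rfloor\ge n/(9\log^2n)$. Let $Q$ be the spiral with $m$ nests of size $g$, which has at most $n/4$ vertices. By Property~\ref{F1}, the graph $Q^*$ has a straight-line grid drawing of height $O(m)$. In a drawing with $H\le g$, every triangle has span smaller than $g$. Thus Property~\ref{F2} and Lemma~\ref{le:spiral}, with $j=m$, give $Wn\ge WH\ge4^{m-2}/2$.
\end{proof}

\subsection{Graphs with Linear Poly-Line Area}\label{sse:linear}

The graphs of Theorem~\ref{th:quadratic} were drawn on a logarithmic number of rows. We now show that a constant number of rows is compatible with almost the same lower bound.

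\begin{theorem}\label{th:linear}
For every fixed $\varepsilon>0$, there exists an $n$-vertex planar $3$-tree that admits a poly-line grid drawing in $O(n)$ area and requires $\Omega(n^{2-\varepsilon})$ area in every straight-line grid drawing.
\end{theorem}

Fix an integer $k\ge1$ with $1/(k+1)<\varepsilon$, and let
\[
L=\lceil\ln(2n^2)\rceil,\qquad q=\left\lfloor\frac1L\left(\frac{n}{16k}\right)^{1/(k+1)}\right\rfloor,\qquad \ell=qL .
\]
As $n$ is large, we have $q\ge2$. We define gadgets $B_0,\dots,B_k$. The gadget $B_0$ is a triangle. For $i\ge1$, the gadget $B_i$ is built from a triangle $(u,v,z)$ with base $(u,v)$ in two steps.
\begin{itemize}
\item First, we stack a nest of size $\ell+1$ on $(u,v)$. Its new vertices are $w_0,\dots,w_\ell$.
\item Second, for $j=1,\dots,\ell$, we stack a nest of size $q^i$ on $(w_{j-1},w_j)$ in the face $(w_{j-1},w_j,u)$. In its core $C_j$, we insert a copy of $B_{i-1}$ on $(w_{j-1},w_j)$.
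\end{itemize}

\begin{lemma}\label{le:Bsize}
The gadget $B_i$ is $(i+1)$-drawable and has at most $2i\ell^{i+1}$ internal vertices.
\end{lemma}

\begin{proof}
Both statements are trivial for $i=0$. Let $i\ge1$, and let $(u,v)$ be $(i+1)$-long. By Property~\ref{pr:place}, we can place $w_0,\dots,w_\ell$ alternately on the rows $y=i$ and $y=-i$. Each edge $(w_{j-1},w_j)$ is then $i$-long. We place the nest stacked on it on the row $y=0$, and we draw the copy of $B_{i-1}$ by induction. Again by induction, and since $2\le q\le\ell$, the number of internal vertices is at most
\[
\ell+1+\ell q^i+\ell\cdot2(i-1)\ell^{i}\le 2\ell q^i+2(i-1)\ell^{i+1}\le2i\ell^{i+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:Bspan}
Let $T$ be the outer triangle of an embedding-preserving straight-line grid drawing of $B_i$. If $|T|\le n^2$, then $\spn(T)\ge q^i$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$, the statement is $\spn(T)\ge1$. Let $i\ge1$ and suppose, for a contradiction, that $\spn(T)<q^i$. Let $a_j=|uvw_j|$ and $\delta_j=1-a_{j-1}/a_j$. Since $\delta_j\le\ln(a_j/a_{j-1})$, $a_0\ge1/2$, and $a_\ell\le n^2$, we have $\sum_{j=1}^{\ell}\delta_j\le\ln(a_\ell/a_0)\le L$. Hence $\delta_j\le L/\ell=1/q$ for some $j$. Property~\ref{pr:cap}, applied to $uvw_j$, gives
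\[
|y(w_j)-y(w_{j-1})|\le\delta_j\cdot\spn(T)<q^{i-1}.
\]
The nest stacked on $(w_{j-1},w_j)$ has size $q^i>\spn(T)$. By Lemma~\ref{le:guard}, the $y$-coordinate of the third corner of $C_j$ lies between $y(w_{j-1})$ and $y(w_j)$. Thus $\spn(C_j)<q^{i-1}$. However, $C_j$ is the outer triangle of a copy of $B_{i-1}$ and $|C_j|\le n^2$, which contradicts the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
By Lemma~\ref{le:Bsize} and the choice of $\ell$, the gadget $B_k$ is $(k+1)$-drawable and has at most $3+n/8\le n/4$ vertices. By Property~\ref{F1}, the graph $B_k^*$ has a poly-line grid drawing in $O(kn)$ area, which is $O(n)$ as $k$ is fixed.

Consider a straight-line grid drawing of $B_k^*$. We may assume that $W\ge H$, and also that $WH\le n^2$, as otherwise we are done. Property~\ref{F2} and Lemma~\ref{le:Bspan} give $W\ge cn/2$ and $H\ge q^k$. Hence the area is in $\Omega(n^{2-1/(k+1)}/\log^kn)$, and thus in $\Omega(n^{2-\varepsilon})$.
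\end{proof}

\section{Conclusions}\label{se:con}

We have shown that the worst-case area of straight-line grid drawings of series-parallel graphs exceeds $n$ by a polynomial factor. We have also shown that the largest ratio between the straight-line area and the poly-line area of an $n$-vertex planar graph is in $\Omega(n/\log n)$, which is within a logarithmic factor of the $O(n)$ upper bound.

The following problems remain.
\begin{itemize}
\item What is the right exponent for series-parallel graphs? We do not expect $15/14$ to be tight. The constants in Lemmas~\ref{le:sequence} and~\ref{le:gap} were chosen to keep the proofs short, and an analysis that works with fewer children per edge should give a larger exponent.
\item Can the last logarithmic factor be removed? That is, are there planar graphs with poly-line area $O(n)$ and straight-line area $\Omega(n^2)$? In the opposite direction, does every graph that can be drawn on $h$ rows have a straight-line grid drawing in $O(n^{2-\varepsilon})$ area, for some $\varepsilon>0$ that depends only on $h$?
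\item All our graphs have vertices of linear degree. How much area can bends save for planar graphs of bounded degree?
\end{itemize}

\end{document}
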